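# One or two correlation lengths for disordered Potts interfaces: exact results on the diamond lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

The average and the width of the interface free-energy of a random ferromagnet each define a length that diverges at the critical point. For the eight-state Potts model on the diamond lattice of effective dimension two, Monthus and Garel measured two different exponents for these lengths, and asked when a second length exists. We study this question rigorously, defining $\xi_{var}$ as the size at which the width starts to grow. For $q>q_H=4+2\sqrt2$ and every non-degenerate law of positive couplings with finite variance, $\xi_{var}$ is comparable to the length $\xi_{av}$ defined by the average. In particular there is only one length at $q=8$. A second length does appear when the critical flow converges to the pure fixed point, which we prove for weak disorder and $q\le q_H$. At $q=q_H$ it is a power of $\xi_{av}$, with a universal log-periodic exponent larger than one. For $q<q_H$ it has the essential singularity $\ln \xi_{var}\asymp (T_c-T)^{\alpha}$, where $\alpha<0$ is the specific heat exponent of the pure model.

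## I. INTRODUCTION

### A. Interface free-energy below $T_c$ in random ferromagnets

In the ordered phase of a two-dimensional random ferromagnet, an interface of length $L$ is expected to behave as a directed polymer [2,3]. Its free-energy $F$, measured in units of $T$, should then have an average and a width of the form

$$\mathbb E F\simeq \frac{L}{\xi_{av}(T)},\qquad \Delta F\simeq\Big(\frac{L}{\xi_{var}(T)}\Big)^{\theta},\tag{1}$$

where $\theta$ is the droplet exponent. Both lengths diverge as $T\to T_c^-$.

### B. Previous results on the two lengths at criticality

Monthus and Garel [1] studied the $q=8$ Potts model numerically on the diamond lattice. They obtained the exponent $\nu_{av}\simeq1.07$ for $\xi_{av}$ and the exponent $\nu_{var}\simeq1.34$ for $\xi_{var}$. They left open the origin of the second length and the conditions under which it exists. Later numerical studies of the limit $q\to\infty$ found a single length [4,5], and both regarded finite $q$ as different on the basis of [1]. We know of no analytical result comparing the two lengths.

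The two ends of the renormalization flow have been studied separately. Near the pure critical point, Derrida and Gardner [6] developed the weak-disorder expansion. The Harris criterion [7] predicts that disorder is relevant for

$$q>q_H=4+2\sqrt2 .$$

At low temperature the recursion reduces to that of a hierarchical polymer [3] for which disorder is marginally relevant. Rigorous results on this polymer include strong disorder and fluctuation bounds for site randomness [8], and the weak-disorder scaling window for bond randomness [9]. To compare the two lengths, one has to control the whole flow between these two ends, uniformly as $T\to T_c$.

### C. Main result

Throughout, $q\ge2$ is real. The couplings $J$ are independent and identically distributed, strictly positive, non-constant and square integrable. This includes the Rayleigh law used in [1]. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants, and $f\sim g$ when $f/g\to1$.

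We define $\xi_{av}$ by $1/\xi_{av}=\lim_L \mathbb EF/L$. We call $\xi_{var}(T)$ a *crossover length for the width* if, along every sequence of temperatures $T\uparrow T_c$ and of sizes $L$,

$$\Delta F(L,T)\ \text{is bounded}\iff L/\xi_{var}(T)\ \text{is bounded}.\tag{2}$$

This fixes $\xi_{var}$ up to a bounded factor, and does not presuppose that $\theta$ exists. It agrees with (1) read as a finite-size scaling form. Indeed, suppose that $\Delta F\asymp(L/\xi)^\theta$ for $L\ge\xi$, with $\theta>0$ and constants independent of $T$. Taking $L\asymp\xi$ in (2) gives $\xi\le C\xi_{var}$. Taking $L\asymp\xi_{var}$ then shows that $\xi_{var}/\xi$ is bounded.

Let $\nu$ and $\alpha=2-2\nu$ be the exponents of the pure model. Let $\mathcal A$ be the positive continuous function of period one defined in Appendix A. It depends only on $q$. We say that *condition (P)* holds if, at $T=T_c$, the law of $F$ converges to the pure critical fixed point as $L\to\infty$.

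**Theorem.** *In each of the following cases a crossover length exists, and as $T\uparrow T_c$ it behaves as follows.*

*(i) For $q>q_H$ and every law of the couplings,*

$$\text{Relevant disorder:}\qquad \xi_{var}\asymp\xi_{av}.\tag{3}$$

*(ii) For $q=q_H$, under (P), one has $\xi_{av}=(T_c-T)^{-1+o(1)}$ and*

$$\text{Marginal disorder:}\qquad \frac{\ln\xi_{var}}{\ln\xi_{av}}=1+(16\sqrt2-20)\,\mathcal A(\log_2\xi_{av})+o(1).\tag{4}$$

*(iii) For $q<q_H$, under (P), one has $\xi_{av}\asymp(T_c-T)^{-\nu}$ and*

$$\text{Irrelevant disorder:}\qquad \log_2\xi_{var}\sim\frac{4}{v_c}\,\mathcal A(\log_2\xi_{av})\,\xi_{av}^{\,2-2/\nu}\asymp(T_c-T)^{\alpha},\tag{5}$$

*where $v_c\in(0,\infty)$ is the amplitude of the critical variance, defined in Section V B.*

*For $q\le q_H$, condition (P) holds for weak disorder: for $J=1+\varepsilon\omega$ with $\omega\ge0$ non-constant and $\mathbb E\omega^4<\infty$, it holds for all small enough $\varepsilon>0$.*

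Part (i) is non-perturbative and covers the model of [1]. It implies that if either of the exponents $\nu_{av}$ and $\nu_{var}$ exists, then both exist and they are equal.

### D. Organization of the paper

Section II sets up the renormalization equations. Section III controls the law of $F$ up to the scale $\xi_{av}$. Section IV shows that the width grows beyond any scale where the disorder is of order one, and proves (i). Section V proves (ii) and (iii). Section VI returns to the numerical results at $q=8$, and Section VII concludes. The facts needed about the pure model are in Appendix A.

## II. RENORMALIZATION EQUATIONS ON THE DIAMOND LATTICE

### A. Reminder on the recursion for the interface free-energy

Generation $n+1$ of the lattice consists of two parallel branches, each made of two copies of generation $n$ in series. The size is $L=2^n$. Let $F_n$ be the logarithm of the ratio of the partition functions with equal and with different end spins, and let $\mu_n$ be its law. Then $F_0=2J/T$ and [6,10]

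$$F_{n+1}=S(F_n^{(1)},F_n^{(2)})+S(F_n^{(3)},F_n^{(4)}),\qquad S(a,b)=\ln\frac{e^{a+b}+q-1}{e^a+e^b+q-2},\tag{6}$$

where the $F_n^{(i)}$ are independent copies of $F_n$. For $a,b\ge0$, direct computation gives

$$0\le S\le\min(a,b),\qquad S(a,a)\ge a-\ln q,\qquad 0\le\partial_aS\le1,\tag{7}$$

$$|\partial_aS+\partial_bS-1|\le 2q\,e^{-a},\qquad \partial_a\partial_bS\ge q^{-2}e^{-|a-b|}.\tag{8}$$

In the variables $z_1=e^{-a}$ and $z_2=e^{-b}$,

$$e^{-S}=\frac{z_1+z_2+(q-2)z_1z_2}{1+(q-1)z_1z_2}\le\frac q2\,(z_1+z_2).\tag{9}$$

The average $\bar z_n=\mathbb Ee^{-F_n}$ therefore satisfies

$$q^2\bar z_{n+1}\le(q^2\bar z_n)^2.\tag{10}$$

By (7), $2^{-n}\mathbb EF_n$ decreases to a limit $\tau=1/\xi_{av}$. Jensen's inequality and (10) give, for every $n$,

$$-\ln(q^2\bar z_n)\le 2^n\tau\le\mathbb EF_n.\tag{11}$$

### B. Duality and half-steps

Planar duality acts through the decreasing involution

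$$\phi(a)=\ln\frac{e^a+q-1}{e^a-1}$$

of $[0,\infty]$, and $S(a,b)=\phi(\phi(a)+\phi(b))$. Let $H$ map the law of $F$ to the law of $\phi(F^{(1)})+\phi(F^{(2)})$. Then $\mu_{n+1}=H^2\mu_n$. The map $H$ is continuous on the compact space of laws on $[0,\infty]$, with the weak topology.

Define $s>1$ by $q=(s-1)^2(s+1)$, and set

$$\lambda=\frac{s}{s+1},\qquad D=\lambda^2+\lambda-1,\qquad u=\frac{e^F-s^2}{e^F+s^2-s-1}\in[-1/\lambda,\,1].$$

The variable $u$ is an increasing Lipschitz function of $F$, and the pure critical point is $u=0$. As checked in Appendix A, a half-step reads

$$u'=G(u_1,u_2)=-\frac{\lambda(u_1+u_2)+(1-\lambda)u_1u_2}{1+Du_1u_2}.\tag{12}$$

The denominator is positive on the whole range, and

$$\partial_1G=-\frac{(1+\lambda u_2)(\lambda-Du_2)}{(1+Du_1u_2)^2}\le0.\tag{13}$$

At $u_2=0$ this derivative equals $-\lambda$, whatever the value of $u_1$. The condition $q>q_H$ is equivalent to $2\lambda^2>1$.

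### C. Phases and critical temperature

A law $\mu$ is *ordered* if $H^{2n}\mu\to\delta_\infty$, *disordered* if $H^{2n}\mu\to\delta_0$, and *critical* otherwise.

Let $\mathcal O_i$ be the open set of laws for which $q^2\bar z<1/2$ after $i$ generations. By (10) these sets increase with $i$, and their union is the set of ordered laws. A law is disordered exactly when its image by $H$ is ordered. So the set $\mathcal D$ of disordered laws is open too.

The recursion is monotone in the couplings. The ordered temperatures thus form an interval $(0,T_c)$ with $0<T_c<\infty$. By openness, the law at $T_c$ is critical. In the spirit of finite-size correlation lengths [11], we define

$$n_*(T)=\min\{n:\ q^2\bar z_n<1/2\}.$$

Then $n_*(T_c)=\infty$, and $n_*(T)\to\infty$ as $T\uparrow T_c$. From now on $T\in[T_c/2,T_c]$, and constants do not depend on $T$.

## III. STATISTICS OF THE FREE-ENERGY UP TO THE SCALE $\xi_{av}$

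### A. Avoidance of repulsive fixed points

**Lemma 1.** *Let $\Lambda\ge0$ be a continuous function on the space of laws, with $\Lambda(\mu_0)>0$ at every temperature. Assume that:*

*(a) $\Lambda(H\mu)=0$ implies $\Lambda(\mu)=0$;*

*(b) $\Lambda$ vanishes at exactly one critical law $\mu^*$, and $H\mu^*=\mu^*$;*

*(c) $\Lambda(H\mu)\ge\Lambda(\mu)$ in a neighborhood of $\mu^*$.*

*Then for every $j\ge0$ there is $c_j>0$ such that $\Lambda(\mu_n)\ge c_j$ for all $n\le n_*+j$.*

*Proof.* Let $\mathcal N$ be an open neighborhood of $\mu^*$ on which $\Lambda(H^2\mu)\ge\Lambda(\mu)$. The compact set $\{\Lambda=0\}$ is covered by $\mathcal N\cup\mathcal D\cup\mathcal O_i$ for some $i$. Hence this open set contains $\{\Lambda<\delta\}$ for some $\delta>0$.

For $n<n_*-i$, the law $\mu_n$ lies neither in $\mathcal D$ nor in $\mathcal O_i$. If $\Lambda(\mu_n)<\delta$, then $\mu_n\in\mathcal N$ and $\Lambda$ does not decrease at the next generation. If $\Lambda(\mu_n)\ge\delta$, then (a) and compactness give $\Lambda(\mu_{n+1})\ge\delta'$ for a constant $\delta'>0$.

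By induction, $\Lambda(\mu_n)\ge\min(\delta',\inf_T\Lambda(\mu_0))$ for $n\le n_*-i$. The remaining $i+j$ generations are handled by (a) and compactness. ∎

### B. Upper bound on the second moment

**Proposition 2.** *There is a constant $C$ such that $\mathbb EF_n^2\le C$ for all $n\le n_*$.*

The point is to exclude a flow towards infinite disorder. Under (6), the mass $p$ at $F=\infty$ evolves by $p\mapsto2p^2-p^4$. This map has the repulsive fixed point $p_c=(\sqrt5-1)/2$, which satisfies $1-p_c=p_c^2$. Every law with $p>p_c$ is ordered. The only critical law carried by $\{0,\infty\}$ is

$$\mu_{perc}=p_c\,\delta_\infty+(1-p_c)\,\delta_0,$$

and it is fixed by $H$.

*Step 1: $\mu_{perc}$ is avoided.* Put $y_a=(e^a-1)/\sqrt q$ and $w(a)=y_a/(1+y_a)^2$. Duality acts as $y\mapsto1/y$, so $w\circ\phi=w$. We have $y_{a+b}\ge y_a+y_b$ and $1+y_{a+b}\le(1+y_a)e^b$. Therefore

$$w(a+b)\ge w(a)e^{-2b}+w(b)e^{-2a}.$$

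For $\Lambda(\mu)=\mathbb Ew(F)$ this gives

$$\Lambda(H\mu)\ge2\,\mathbb E\big[e^{-2\phi(F)}\big]\,\Lambda(\mu).$$

The prefactor vanishes only for $\mu=\delta_0$, and equals $2p_c>1$ at $\mu_{perc}$. Lemma 1 applies, so $\Lambda(\mu_n)\ge c_0$ for $n\le n_*$.

*Step 2: a law with $p\ge p_c$ and $\Lambda>0$ is ordered.* Only the case $p=p_c$ needs a proof, and this mass is then conserved. For $t>0$, let $h_n=\mathbb Ee^{-tF_n}$ along the trajectory of this law. Since $S(a,\infty)=a$ and $S\ge0$,

$$h_{n+1}\le\big(2p_ch_n+(1-p_c)^2\big)^2 .$$

The increasing convex map on the right has the fixed points $p_c^4/4$ and $1-p_c$. Since $\Lambda>0$, we have $h_0<1-p_c$. Hence $\limsup h_n\le p_c^4/4$ for every $t>0$.

Letting $t\to0$, any limit point of the trajectory has mass at least $1-p_c^4/4>p_c$ at infinity. That limit point is ordered. By openness, so is the original law.

*Step 3: there are $M$ and $i$ such that $\mathbb P(F_n>M)\le1/16$ for $n\le n_*-i$.* Otherwise there are temperatures $T_j$ and integers $n_j\le n_*(T_j)-j$ with $\mathbb P(F_{n_j}>j)>1/16$. The bound $\mathbb EF_n\le2^n\mathbb EF_0$ forces $n_j\to\infty$. Along a subsequence, $\mu_{n_j+k}(T_j)$ converges to a law $\tilde\mu_k$ for every $k\in\mathbb Z$.

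These laws form a trajectory of $H^2$. They all satisfy $q^2\bar z\ge1/2$, so none is ordered. They all satisfy $\Lambda\ge c_0$.

The mass of $\tilde\mu_0$ at infinity lies in $[1/16,p_c]$. The mass of $\tilde\mu_k$ at infinity therefore tends to $p_c$ as $k\to-\infty$. By Step 2, a limit point of $\tilde\mu_k$ as $k\to-\infty$ is ordered. By openness some $\tilde\mu_k$ is ordered, which is a contradiction.

*Step 4: moments.* Suppose that

$$Y'\le\min(Y^{(1)},Y^{(2)})+\min(Y^{(3)},Y^{(4)})+b,$$

where $b\ge0$ and the $Y^{(i)}$ are independent copies of a variable $Y$ with $\mathbb P(Y>M)\le1/16$, $M\ge0$. The positive part of each minimum has second moment at most $M^2+\|Y_+\|_2^2/16$. Hence

$$\|Y'_+\|_2\le\tfrac12\|Y_+\|_2+2M+b.\tag{14}$$

Applied to $Y=F_n$, this bounds $\|F_n\|_2$ for $n\le n_*-i$. For the last $i$ generations we use $\|F_{n+1}\|_2\le2\|F_n\|_2$. ∎

Combining Proposition 2 with (11) at $n=n_*$, we obtain

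$$\xi_{av}\asymp2^{n_*},\qquad \|F_n\|_2\le C\max(1,L/\xi_{av}).\tag{15}$$

### C. Lower bound on the width for $q>q_H$

**Proposition 3.** *For $q>q_H$ and every $j\ge0$, the variance of $u$ under $\mu_n$ is bounded below by a positive constant for $n\le n_*+j$.*

*Proof.* We apply Lemma 1 with $\Lambda=\operatorname{Var}u$. A sum of two independent copies of a variable is constant only if the variable is constant, which gives (a). The only critical Dirac mass is at $u=0$ (Appendix A), which gives (b).

For (c), let $\bar G(u_1)=\mathbb E\,G(u_1,u_2)$, where the average is over $u_2$. Projecting on functions of a single argument gives $\operatorname{Var}u'\ge2\operatorname{Var}\bar G(u)$. By (13), $\bar G'\to-\lambda$ uniformly as the law tends to the Dirac mass at $u=0$. Thus $\operatorname{Var}u'\ge(2\lambda^2-o(1))\operatorname{Var}u$, and $2\lambda^2>1$. ∎

## IV. GROWTH OF THE WIDTH IN THE LOW-TEMPERATURE PHASE

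### A. Uniform divergence of the width

We say that $F_n$ is *$B$-regular* if $\operatorname{Var}F_n\le B$ and, for some $t$,

$$\mathbb P(F_n\le t)\ge1/B,\qquad\mathbb P(F_n\ge t+1/B)\ge1/B .$$

We shall use the following consequence of the Cauchy–Schwarz inequality. If $X$ is centered, $\mathbb E|X|\ge4\gamma$ and $\mathbb EX^2\le K$, then

$$\mathbb P(X\ge\gamma)\ge\gamma^2/K,\qquad \mathbb P(X\le-\gamma)\ge\gamma^2/K.\tag{16}$$

**Proposition 4.** *For every $K$ there is $\epsilon(K)>0$, and for every $K$ and $B$ there is $j(K,B)$, with the following property. If $\bar z_{n_0}\le\epsilon(K)$ and $F_{n_0}$ is $B$-regular, then $\operatorname{Var}F_N>K$ for all $N\ge n_0+j(K,B)$.*

The proof uses Hoeffding's orthogonal projection [12] at each generation. We show that every generation adds a fixed amount of variance.

Assume that $\operatorname{Var}F_N\le K$. For $n_0\le n\le N$, give the value $a\ge0$ to one of the $4^{N-n}$ blocks of generation $n$, and average over the others. Define

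$$\Psi_n(a)=2^{N-n}\,\mathbb E[F_N\mid F_n^{(1)}=a],\qquad\rho_n=\Psi_n'\ge0,\qquad A_n=\Psi_n(F_n)-\mathbb E\Psi_n(F_n).$$

By symmetry, the choice of the block does not matter. The conditional expectation of $A_{n+1}$ given its $i$-th sub-block is $\frac12A_n^{(i)}$. Hence

$$A_{n+1}=\frac12\sum_{i=1}^4A_n^{(i)}+R_n,\qquad\mathbb EA_{n+1}^2=\mathbb EA_n^2+\mathbb ER_n^2,\tag{17}$$

where the remainder $R_n$ is a function of the four sub-blocks. Since $A_N=F_N-\mathbb EF_N$, we have

$$\mathbb EA_n^2\le K,\qquad \sum_{n=n_0}^{N-1}\mathbb ER_n^2\le K.$$

It is therefore enough to bound $\mathbb ER_n^2$ below by a constant. In Steps 3 and 4, constants depend only on $q$, $K$ and $B$.

*Step 1: regularity of $\rho_n$.* As a function of $x=e^a$, the quantity $e^{F_N}$ has the form $(c_1x+c_2)/(c_3x+c_4)$ with $c_i\ge0$, because this form is preserved by (6). So $\partial_aF_N$ is a non-negative multiple of

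$$\frac{x}{(c_1x+c_2)(c_3x+c_4)},$$

whose logarithmic derivative with respect to $a$ lies in $[-1,1]$. Averaging gives $|\rho_n'|\le\rho_n$, and hence

$$\rho_n(a)\le e^{|a-b|}\rho_n(b),\qquad|\rho_n(a)-\rho_n(b)|\le|\Psi_n(a)-\Psi_n(b)|.\tag{18}$$

In particular, $\operatorname{Var}\rho_n(F_n)\le K$.

*Step 2: normalization of $\rho_n$.* Let $r_n=\mathbb E\rho_n(F_n)$, so that $r_N=1$. The chain rule and symmetry give

$$r_n=\mathbb E\big[\rho_{n+1}(F_{n+1})\,(\partial_aS+\partial_bS)(F_n^{(1)},F_n^{(2)})\big].$$

By (8) and the Cauchy–Schwarz inequality,

$$|r_n-r_{n+1}|\le2q\,(r_{n+1}+\sqrt K)\sqrt{\bar z_n}.$$

If $q^2\bar z_{n_0}\le1/4$, then (10) gives $\sum_{n\ge n_0}\sqrt{\bar z_n}\le2\sqrt{\bar z_{n_0}}$. For $\epsilon(K)$ small enough, downward induction now yields $1/2\le r_n\le2$ for $n_0\le n\le N$.

*Step 3: $A_n$ is non-degenerate.* Regularity at $n_0$ and Chebyshev's inequality give $|t-\mathbb EF_{n_0}|\le B$. So $\mathbb E(F_{n_0}-t)^2\le B+B^2$. By (18), for every $M$,

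$$\tfrac12\le r_{n_0}\le e^M\rho_{n_0}(t)+(2+\sqrt K)\,\mathbb P(|F_{n_0}-t|>M)^{1/2}.$$

Choosing $M$ large gives $\rho_{n_0}(t)\ge c$. Using (18) again, $\Psi_{n_0}(t+1/B)-\Psi_{n_0}(t)\ge c'$.

Consider the test function

$$h=\frac{\mathbf 1\{F_{n_0}\ge t+1/B\}}{\mathbb P(F_{n_0}\ge t+1/B)}-\frac{\mathbf 1\{F_{n_0}\le t\}}{\mathbb P(F_{n_0}\le t)}.$$

It is centered, bounded by $B$, and satisfies $\mathbb E[A_{n_0}h]\ge c'$.

Let $\Theta_n=2^{-(n-n_0)}\sum_ih^{(i)}$, where the sum runs over the $4^{n-n_0}$ blocks of generation $n_0$ inside a block of generation $n$. Then

$$\mathbb E[A_n\Theta_n]=\mathbb E[A_{n_0}h]\ge c',\qquad \mathbb E\Theta_n^4\le3B^4.$$

Hölder's inequality gives $c'\le\|A_n\|_1^{1/2}\|A_n\|_2^{1/2}\|\Theta_n\|_4$. Thus $\mathbb E|A_n|\ge4\gamma$ for a constant $\gamma>0$.

Let $t_-<t_+$ be the points where $\Psi_n-\mathbb E\Psi_n(F_n)$ equals $-\gamma$ and $+\gamma$. By (16), each of the events $F_n\le t_-$ and $F_n\ge t_+$ has probability at least $\gamma^2/K$. On $[t_-,t_+]$, the second inequality in (18) gives

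$$\rho_n(a)\le r_n+\mathbb E|\Psi_n(a)-\Psi_n(F_n)|\le2+\gamma+\sqrt K .$$

Hence $t_+-t_-\ge d$ for a constant $d\in(0,1]$.

*Step 4: permuting the sub-blocks.* Take five independent copies $a_1,a_2,b_1,b_2,b_3$ of $F_n$, and form

$$X=S(a_1,b_1)+S(a_2,b_2),$$
$$Y=S(a_1,a_2)+S(b_1,b_2),$$
$$Z=S(a_1,b_3)+S(b_1,b_2).$$

Each has the law of $F_{n+1}$. Let $R_X,R_Y,R_Z$ be the corresponding remainders in (17). Each has the law of $R_n$.

Consider the event $a_1\le a_2\le t_-$ and $b_1,b_2,b_3\ge t_+$. It has probability at least $\frac12(\gamma^2/K)^5$. On this event, (8) and (7) give

$$Y-X=\int_{a_1}^{b_2}\!da\int_{a_2}^{b_1}\!db\;\partial_a\partial_bS\ \ge\ \frac{d^2}{e\,q^2},\qquad 0\le Z-Y\le a_1-S(a_1,a_1)\le\ln q .$$

We compare both increments of $\Psi_{n+1}$ with $\rho_{n+1}(Y)$ by means of (18). This yields

$$\Psi_{n+1}(Z)-\Psi_{n+1}(Y)\le C\,\big[\Psi_{n+1}(Y)-\Psi_{n+1}(X)\big].$$

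The variables $X$ and $Y$ are built from the same four sub-blocks. By (17), the bracket therefore equals $R_Y-R_X$. Passing from $Y$ to $Z$ replaces $a_2$ by $b_3$, so the left side is at least $\gamma+R_Z-R_Y$.

It follows that $|R_X|+|R_Y|+|R_Z|\ge\gamma/(C+1)$ on the event. Hence $\mathbb ER_n^2\ge c''>0$, and $N-n_0\le K/c''$. ∎

### B. A single correlation length for $q>q_H$

By (15), the width is bounded whenever $L/\xi_{av}$ is bounded.

Conversely, fix $K$. By (10) there is $j_0$, independent of $T$, such that $\bar z_{n_0}\le\epsilon(K)$ at $n_0=n_*+j_0$. At this generation, (15) bounds $\operatorname{Var}F_{n_0}$ above, and Proposition 3 bounds $\operatorname{Var}u$ below.

Since $u$ is bounded, $\mathbb E|u-\mathbb Eu|$ is bounded below too. Since $u$ is increasing and Lipschitz in $F$, (16) shows that $F_{n_0}$ is $B$-regular, with $B$ independent of $T$. Proposition 4 then gives

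$$\Delta F(L,T)>\sqrt K\qquad\text{for all }L\ge C(K)\,\xi_{av}(T).$$

So $\xi_{av}$ satisfies (2). This proves part (i).

## V. DIVERGENCE OF $\xi_{var}$ FOR IRRELEVANT OR MARGINAL DISORDER

In this section $q\le q_H$, so that $2\lambda^2\le1$.

### A. Flow near the pure critical point

Let $k$ count half-steps, so that generation $n$ corresponds to $k=2n$. Write

$$m=\mathbb Eu,\qquad \eta=u-m,\qquad V=\mathbb E\eta^2,\qquad \kappa=\mathbb E\eta^4/V^2 .$$

We need the weak-disorder expansion of [6] with error bounds. When $\|u\|_4$ is small,

$$m'=-2\lambda m+O(m^2+V^2),\tag{19}$$

$$V'=2\lambda^2V-\beta V^2+O\big(|m|V+\sqrt\kappa\,V^{5/2}\big),\qquad\beta=4D\lambda^2-(1-\lambda)^2,\tag{20}$$

$$\kappa'\le\tfrac47(\kappa+3).\tag{21}$$

At $q=q_H$ one has $\beta=2\sqrt2-5/2>0$.

To prove these estimates, note that $G+\lambda(u_1+u_2)$ is $u_1u_2$ times a smooth function. Its derivative in either variable is therefore bounded by a constant times the absolute value of the other. Comparing with an independent copy gives

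$$\|\eta'+\lambda(\eta_1+\eta_2)\|_p\le C\|u\|_p\|\eta\|_p,\qquad p=2,4.\tag{22}$$

The sum $\eta_1+\eta_2$ has kurtosis $(\kappa+3)/2$, so (21) follows. For $|m|\ge\sqrt V$, the case $p=2$ also gives (20).

Next put $\Sigma=u_1+u_2$ and $\Pi=u_1u_2$. From (12),

$$G=-\lambda\Sigma-(1-\lambda)\Pi+D\lambda\Sigma\Pi+O(\Pi^2),$$

$$G^2=\lambda^2\Sigma^2+2\lambda(1-\lambda)\Sigma\Pi+(1-\lambda)^2\Pi^2-2D\lambda^2\Sigma^2\Pi+O\big(\Pi^2(|u_1|+|u_2|)\big).$$

With $M_2=V+m^2$, the required averages are

$$\mathbb E\Sigma^2=2V+4m^2,\quad\mathbb E\Sigma\Pi=2mM_2,\quad\mathbb E\Pi^2=M_2^2,\quad\mathbb E\Sigma^2\Pi=2M_2^2+2m\,\mathbb Eu^3 .$$

Averaging $G$ gives (19). For $|m|\le\sqrt V$ we have $M_2\le2V$ and $\mathbb E|u|^3\le C\sqrt\kappa\,V^{3/2}$. Averaging $G^2$ and subtracting $m'^2$ then gives (20).

**Lemma 5.** *Fix $\kappa_0\ge5$, then a small $\delta>0$, then a small enough $v\le\delta^2$. Suppose that $|m|<\delta$, $V<v$ and $\kappa<\kappa_0$ at an even index $k_0$. Let $k_1\le\infty$ be the first later even index with $|m|\ge\delta$. Then:*

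1. *For $k_0\le k\le k_1$, one has $V_k\le2v$, $\kappa_k\le\kappa_0$ and $|m_k|\le C\delta$.*
2. *This range splits into two consecutive parts, possibly empty. In the first, $|m_k|<C_1V_k^2$ and $V_{k+1}\le V_k-cV_k^2$. In the second, $|m_k|$ grows geometrically, so that $\sum|m_k|\le C\delta$.*
3. *If $k_1<\infty$, the law at $k_1$ is ordered when $m_{k_1}>0$ and disordered when $m_{k_1}<0$.*

*Proof.* We argue by induction on $k$. The bound on $|m|$ follows from (19) and the definition of $k_1$. The norm $\|u\|_4$ stays small, so (21) preserves $\kappa\le\kappa_0$.

Since $2\lambda>1$, there are $C_1$ and $\Gamma>1$ such that $|m|\ge C_1V^2$ implies $|m'|\ge\Gamma|m|$. By (20) we also have $V'^2\le\Gamma V^2$. So once the condition $|m|\ge C_1V^2$ holds, it persists.

Before it holds, (20) gives $V'\le V-cV^2$. Afterwards, it gives $V'\le V(1+C|m|)$. Hence $V\le ve^{C\delta}\le2v$. The last assertion follows from the pure flow and the openness of the two phases. ∎

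At $T_c$, the third assertion forces $k_1=\infty$. The second part of the range is then empty, so $V_k\to0$ and $m_k\to0$.

Now take $J=1+\varepsilon\omega$ and let $\varepsilon\to0$. By openness of the phases, $T_c$ tends to its pure value. Thus $m_0\to0$ and $V_0\to0$, while the initial kurtosis tends to that of $\omega$. Lemma 5 applies with $k_0=0$. **This proves (P) for weak disorder.**

### B. Residual disorder at the scale $\xi_{av}$

Assume (P). At $T_c$ we have $\|u_k\|_4\to0$, and (21) gives $\kappa_k<5$ for large $k$. So Lemma 5 applies with $\kappa_0=5$ from some index $k_0$. By continuity it applies, with the same $k_0$, at all $T$ close to $T_c$.

For such $T<T_c$, the index $k_1=2n_1$ is finite and $m_{k_1}\in[\delta,C\delta]$. It tends to infinity as $T\uparrow T_c$. Between $k_0$ and $k_1$ the law is close to the pure critical point, where $q^2\bar z\ge1$ by (10). Hence $n_1<n_*$. By compactness, $n_*-n_1$ is bounded at fixed $\delta$. Thus $n_1=\log_2\xi_{av}+O(1)$.

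For $q<q_H$, (20) gives $V_{k+1}/V_k=2\lambda^2+O(|m_k|+V_k)$. These errors sum to $O(\delta)$ between $k_0$ and $k_1$. In particular the limit

$$v_c=\lim_{k\to\infty}(2\lambda^2)^{-k}V_k(T_c)$$

exists in $(0,\infty)$.

For $q=q_H$, (20) gives

$$\frac1{V_{k+1}}=\frac{1+O(|m_k|)}{V_k}+\beta+O(\delta).$$

In the first part of the range, $|m_k|/V_k=O(\delta)$. In the second, the factors $1+O(|m_k|)$ multiply to $1+O(\delta)$.

In both cases, for $T$ close enough to $T_c$,

$$V_{k_1}=v_{\rm eff}\,(2\lambda^2)^{2n_1}(1+O(\delta)),\qquad v_{\rm eff}=\begin{cases}v_c,&q<q_H,\\[2pt] (2\beta\log_2\xi_{av})^{-1},&q=q_H.\end{cases}\tag{23}$$

We now relate $\xi_{av}$ to $T_c-T$. By (13), the derivative $du_k/dT$ has the same sign in all samples. Moreover, the average of $\partial_1G$ over $u_2$ is $-\lambda+O(|m_k|+V_k)$, uniformly in $u_1$. Hence

$$\Big|\frac{dm_k}{dT}\Big|=(2\lambda)^k\exp\Big[O\Big(1+\sum_{i<k}(|m_i|+V_i)\Big)\Big].$$

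By monotonicity, $k_1$ increases with the temperature. So for $k=k_1(T)$ the preceding bounds hold throughout $[T,T_c]$. The sum is $O(1)$ for $q<q_H$, and $O(\ln k)$ for $q=q_H$.

We integrate from $T$ to $T_c$, using $m_{k_1}(T)-m_{k_1}(T_c)\asymp1$ at fixed $\delta$, and $(2\lambda)^{k_1}\asymp\xi_{av}^{1/\nu}$. This gives $\xi_{av}\asymp(T_c-T)^{-\nu}$ for $q<q_H$, and $\xi_{av}=(T_c-T)^{-1+o(1)}$ for $q=q_H$.

### C. Crossover to the low-temperature phase

Let $f_j(u)$ be the free-energy of the pure model after $j$ generations, starting from $u$. Let $\tau_p=\lim2^{-j}f_j$ be the pure interface tension, and let $U$ be its inverse function (Appendix A). Define

$$W_n=e^{-F_n}/\bar z_n,\qquad\mathcal V_n=\operatorname{Var}W_n .$$

Let $T\uparrow T_c$ along a subsequence on which $m_{k_1}\to m$, and fix $j$. The variable $e^{-F_{n_1+j}}$ is a smooth function of $4^j$ independent copies of $u_{k_1}$. On the diagonal, each of its partial derivatives equals $-4^{-j}f_j'e^{-f_j}$. Since $V_{k_1}\to0$ and $\kappa_{k_1}\le5$, Taylor's formula gives

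$$\bar z_{n_1+j}\to e^{-f_j(m)},\qquad\mathcal V_{n_1+j}\sim\big(2^{-j}f_j'(m)\big)^2\,V_{k_1}.\tag{24}$$

The kurtosis of $W_{n_1+j}$ stays bounded, because this function is Lipschitz.

Uniform integrability, from (15), also gives $\mathbb EF_{n_1+j}\to f_j(m)$. Applying (11) at $n_1+j$ and letting $j\to\infty$, we obtain

$$2^{n_1}\tau\to\tau_p(m).\tag{25}$$

### D. Marginal growth of the disorder

By (9), $e^{-S}-z_1-z_2$ is $z_1z_2$ times a smooth function on $[0,1]^2$. Suppose that $\bar z$ and $\sigma=\|W-1\|_4$ are small. The argument used for (22) shows that $\hat W=e^{-S}/\mathbb Ee^{-S}$ satisfies

$$\big\|\hat W-\tfrac12(W_1+W_2)\big\|_p\le C\bar z\,\|W-1\|_p,\qquad p=2,4.$$

The next generation is the product $W'=\hat W_1\hat W_2$ of two independent copies. Therefore

$$\mathcal V'=\big(1+\tfrac12\mathcal V(1+O(\bar z))\big)^2-1,\qquad \Big\|W'-1-\tfrac12\sum_{i=1}^4(W_i-1)\Big\|_4\le C(\bar z+\sigma)\sigma .$$

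Writing now $\kappa$ for the kurtosis of $W$, we deduce

$$\frac1{\mathcal V'}=\frac{1+O(\bar z)}{\mathcal V}-\frac14+O(\mathcal V),\qquad\kappa'\le\frac{\kappa+9}{4}\,\big(1+O(\bar z+\sigma)\big).\tag{26}$$

The term $-1/4$ is the known marginal growth for the hierarchical polymer [3,9].

Fix a small constant $v_1\le1/64$, depending only on $q$, and define

$$n_0=\min\{n\ge n_*:\ \mathcal V_n\ge v_1\},\qquad\xi_{var}=2^{n_0}.$$

Start (26) at generation $n_1+j$, with $j$ large. The kurtosis falls below $5$ in a bounded number of steps, and stays below $5$ up to $n_0$. At that generation, $v_1\le\mathcal V_{n_0}\le2v_1$.

We sum the first relation in (26). The errors $O(\bar z)$ are summable by (10). The errors $O(\mathcal V)$ add up to $O(|\ln\mathcal V_{n_1+j}|)$. Thus

$$n_0-n_1=\frac{4}{\mathcal V_{n_1+j}}\big(1+O(\bar z_{n_1+j})+o(1)\big).$$

Inserting (24) and letting $j\to\infty$ gives

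$$n_0-n_1\sim \frac{4}{\tau_p'(m)^2\,V_{k_1}}.$$

By (25) and (A2),

$$\frac1{\tau_p'(m)}\sim U'(2^{n_1}\tau)=U'(\tau)\,(2\lambda^2)^{n_1}(1+O(\delta)).$$

The powers of $2\lambda^2$ cancel against those in (23). Since $\delta$ and the subsequence are arbitrary,

$$\log_2\frac{\xi_{var}}{\xi_{av}}\sim\frac{4\,U'(1/\xi_{av})^2}{v_{\rm eff}}.\tag{27}$$

Together with (A3) and $8\beta=16\sqrt2-20$, this gives (4) and (5).

### E. Identification of the crossover length

It remains to check that $2^{n_0}$ satisfies (2).

For $n\le n_*$, the width is bounded by Proposition 2. For $n_*\le n\le n_0$, put $Y_n=F_n+\ln\bar z_n=-\ln W_n$. By (7) and (10), $Y_{n+1}$ satisfies the hypothesis of (14) with $b=2\ln q$ and $M=\ln2$, because

$$\mathbb P(Y_n>\ln2)\le4\mathcal V_n\le1/16\qquad\text{for }n_*\le n<n_0 .$$

So the positive part of $Y_n$ is bounded in $L^2$. Its negative part is bounded too, since $\mathbb P(Y_n<-y)\le e^{-y}$. Hence $\operatorname{Var}F_n\le C$ for all $n\le n_0$.

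Beyond $n_0$, the Efron–Stein inequality [12] and (7) give $\operatorname{Var}F_{n+1}\le4\operatorname{Var}F_n$. The width is therefore bounded whenever $L/\xi_{var}$ is bounded.

Conversely, Hölder's inequality gives $\mathbb E|W_{n_0}-1|\ge\sqrt{\mathcal V_{n_0}/\kappa}\ge\sqrt{v_1/5}$. By (16), $F_{n_0}$ is $B$-regular with a fixed $B$. Also $\bar z_{n_0}\to0$ as $T\uparrow T_c$, because $n_0-n_*\to\infty$. Proposition 4 shows that the width diverges whenever $L/\xi_{var}\to\infty$. This completes the proof of the Theorem. ∎

## VI. COMPARISON WITH THE NUMERICAL RESULTS AT $q=8$

Since $8>q_H$, part (i) excludes a scaling form (1) with $\nu_{var}>\nu_{av}$ for the model of [1]. The following explanation of the measured difference is heuristic and is not used above.

At $q=8$ one has $2\lambda^2\simeq1.02$, so the model is almost marginal. Equation (20) places the random fixed point at the small variance

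$$V^*\simeq(2\lambda^2-1)/\beta\simeq0.06 .$$

It also gives a relaxation time of about twenty generations. A broad initial law therefore has a variance that is still decreasing over the accessible values of $\xi_{av}$.

According to Section V D, $\log_2(\xi_{var}/\xi_{av})$ is proportional to the inverse of the variance left at the scale $\xi_{av}$. While this variance decreases, the ratio $\xi_{var}/\xi_{av}$ grows roughly as a power of $\xi_{av}$, as it does in (4). A fit then returns a larger exponent for $\xi_{var}$. Part (i) shows that this growth must stop.

## VII. SUMMARY AND CONCLUSIONS

We have compared the two lengths defined by the interface free-energy of the disordered Potts model on the diamond lattice.

When disorder is relevant, it is still of order one at the scale $\xi_{av}$. The width starts to grow at that same scale, and there is a single length. This holds for every $q>q_H$ and at any disorder strength. It extends to finite $q$, with a proof, the conclusion reached numerically at $q=\infty$ in [4,5].

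When the critical flow goes to the pure fixed point, disorder is a dangerously irrelevant variable in the sense of Fisher [13]. It is small at the scale $\xi_{av}$, and needs a number of generations proportional to its inverse variance to become large again. The result is a second power law at $q=q_H$, and an essential singularity for $q<q_H$, which includes the weakly disordered Ising model.

The scaling argument of [1] expresses the chaos length as $\xi_{av}(\xi_{var}/\xi_{av})^{-\theta/\zeta}$, where $\zeta$ is the chaos exponent. Within that argument, (3) makes the chaos length comparable to $\xi_{av}$ for all $q>q_H$.

Three points are not proved here. We do not prove the existence of $\theta$, so our $\xi_{var}$ is identified with the amplitude in (1) only when (1) holds uniformly, as specified in Section I C. We do not prove the existence of $\nu_{av}$ for $q>q_H$, which (3) does not require. Finally, for $q\le q_H$ we verify condition (P) only for weak disorder.

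## APPENDIX A: REMINDER ON THE PURE MODEL

**Half-step.** Put $x=e^F$ and $\ell=s^2-s-1>0$. Then $q-1=s\ell$ and $D=\ell/(s+1)^2$, so $0<D<\lambda$. This shows that $1+Du_1u_2\ge1-D/\lambda>0$. We have

$$1-u=\frac{(2s+1)(s-1)}{x+\ell},\qquad1+\lambda u=\frac{(2s+1)(x-1)}{(s+1)(x+\ell)}.$$

A half-step is

$$x'=\frac{(x_1+s\ell)(x_2+s\ell)}{(x_1-1)(x_2-1)}.$$

Substitution gives

$$1-u'=\frac{(1+\lambda u_1)(1+\lambda u_2)}{1+Du_1u_2}=\frac{(2s+1)(x_1-1)(x_2-1)}{s\,x_1x_2+\ell\,(x_1+x_2)+\ell\,(s^3-s-1)},$$

which is (12).

**Fixed points.** For $F=2\ln t$, the difference $2S(F,F)-F$ has the sign of

$$(t-1)\big[(t-1)^2(t+1)-q\big].$$

So a Dirac mass is ordered for $u>0$ and disordered for $u<0$. The map $g(u)=G(u,u)$ has $g'(0)=-2\lambda$, whence

$$2^{1/\nu}=(2\lambda)^2,\qquad2\lambda^2=2^{1/\nu-1}.\tag{A1}$$

Thus $\alpha$ has the sign of $2\lambda^2-1$. It vanishes at $s=1+\sqrt2$, that is, at $q=q_H$.

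**Interface tension.** For $0<u<1$, the chain rule gives

$$2^{-j}f_j'(u)=f_0'(u)\prod_{i<j}(\partial_aS+\partial_bS)(f_i,f_i).$$

The factors are positive. By (8) and (10), the product converges locally uniformly to a positive limit. So $\tau_p$ is continuously differentiable, with $\tau_p'=\lim2^{-j}f_j'>0$.

The relation $\tau_p\circ g\circ g=2\tau_p$ shows that $\tau_p$ maps $(0,1)$ onto $(0,\infty)$. Its inverse satisfies $U(2\tau)=g(g(U(\tau)))$, and therefore

$$U'(2\tau)=2\lambda^2\,\big[1+O(U(\tau))\big]\,U'(\tau).\tag{A2}$$

The sequence $U(2^{-n}\tau)$ decreases geometrically, so these error factors have a convergent product. With (A1), we obtain

$$U'(1/\xi)^2\sim\xi^{\,2-2/\nu}\,\mathcal A(\log_2\xi)\qquad(\xi\to\infty),\tag{A3}$$

where $\mathcal A$ is positive, continuous and of period one. Such log-periodic amplitudes are a known feature of hierarchical lattices [14].
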